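# An elementary proof of polynomial growth for monochromatic progressions in substitution fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(d)$ be the maximal length of a monochromatic arithmetic progression of difference $d$ in a fixed point of an aperiodic, primitive, bijective substitution. Aedo, Grimm, Mañibo, Nagai and Staynova proved that $A(d)$ is finite and grows at least polynomially along a subsequence. Their proof of finiteness uses the spectral theory of tilings. We prove the whole theorem, with the same exponent, in half a page and without citing any result. The proof also gives $A(d)=O(d)$. One further observation yields their second theorem, on Vandermonde sequences, and extends the lower bound to all constant-length substitutions, a case they left open.

## 1. Introduction

A *substitution of length* $L\ge2$ on a finite alphabet $\Sigma$ is a map $\varrho:\Sigma\to\Sigma^L$, extended to words by concatenation. Positions in words are counted from $0$, and a *factor* is a block of consecutive letters.

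For $0\le m<L^k$, the $m$-th *column* of $\varrho^k$ is the map $\Sigma\to\Sigma$ that sends $a$ to the letter in position $m$ of $\varrho^k(a)$. Thus the columns of $\varrho^k$ are the compositions of $k$ columns of $\varrho$. The substitution is:

- *bijective* if its columns are permutations, in which case $G$ denotes the group they generate;
- *primitive* if, for some $j$, every word $\varrho^j(a)$ contains every letter;
- *aperiodic* if no fixed point $w=w_0w_1\cdots=\varrho(w)$ is periodic, that is, satisfies $w_{n+p}=w_n$ for some $p\ge1$ and all $n$.

Let $A(d)=A_w(d)$ be the supremum of those $M$ for which $w_s=w_{s+d}=\dots=w_{s+(M-1)d}$ for some $s$.

### Previous results

The main theorem of Aedo, Grimm, Mañibo, Nagai and Staynova [1, Theorem 1] concerns fixed points of aperiodic, primitive, bijective substitutions. It says that $A(d_k)\ge(1-o(1))\,d_k^{\alpha}$ for some $0<\alpha\le1$ and some increasing sequence $d_k$. Its full form [1, Propositions 7 and 8, Remark 9, Corollary 10] is as follows. After replacing $\varrho$ by a power whose $0$-th column is the identity,

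$$A\!\left(\frac{L^{ke}-1}{L^k-1}\right)\ge L^k\quad(k\ge1),\qquad\qquad A(d)<\infty\quad(d\ge1). \tag{1}$$

Here $e$ is the order or the exponent of $G$, and $\alpha=1/(e-1)$.

The lower bound is proved there using base-$L$ expansions and a result of Bustos, Luz and Mañibo [3] on the column groups of powers. Finiteness, which makes the lower bound a statement about a growth rate, is the deep part of that proof. It is deduced from the overlap algorithm of Lee, Moody and Solomyak [9] and from a theorem of Nagai, Akiyama and Lee [10] relating infinite progressions in tilings to pure point spectrum.

Further lemmas in [1, §3.3] turn finiteness into explicit upper bounds when $G$ is abelian. These bounds are linear for all $d$ when $L$ is a prime power. Vandermonde sequences [1, Theorem 2] are treated separately.

Sharper results are known for particular words. See Parshina [11] and Aedo, Grimm, Nagai and Staynova [2] for Thue–Morse-type words, Sobolewski [13] for binary pattern sequences, and Joshi and Rust [8]. Durand and Goyheneche [6] study infinite progressions by spectral methods. I know of no published proof of (1) in general other than that of [1].

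### What is new

We give a self-contained proof of the following stronger statement.

**Theorem A.** *Let $w$ be a fixed point of a bijective substitution $\varrho$ of length $L$.*

**(a)** *Let $e\ge2$ satisfy $g^e=\mathrm{id}$ for all $g\in G$, and put $d_k=(L^{ke}-1)/(L^k-1)$. Then, for every $k\ge1$,*
$$A(d_k)\ \ge\ L^k+1\ \ge\ d_k^{1/(e-1)}.$$

**(b)** *If $\varrho$ is primitive and $w$ is not periodic, then there is a constant $C$ such that $A(d)\le Cd$ for every $d\ge1$.*

If $w$ is not periodic, then $G$ is nontrivial, so $e$ may be its order or its exponent. Theorem A also applies to any power of $\varrho$. It therefore contains (1) and [1, Theorem 1].

The progression in (a), and the use of $g^e=\mathrm{id}$, come from [1]. For that part, the contribution is only a shorter verification and one extra term. The main simplification is the proof of (b), which replaces the spectral theory by the fact that a permutation sends different letters to different letters.

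Section 2 is the complete proof of Theorem A. Sections 3 and 4 are not needed for it. They show that the same two arguments give the second theorem of [1] and settle the non-bijective case raised in [1, §5].

## 2. Proof of Theorem A

Let $q=L^k$, and let $f_0,\dots,f_{q-1}\in G$ be the columns of $\varrho^k$. The equation $w=\varrho^k(w)$ says that

$$w_{qn+m}=f_m(w_n)\qquad(n\ge0,\ 0\le m<q). \tag{2}$$

**(a)** Write $d=d_k=1+q+\dots+q^{e-1}$. Applying the map $n\mapsto qn+m$ to $0$ exactly $e$ times gives $md$. So, by (2),
$$w_{md}=f_m^{\,e}(w_0)=w_0\qquad(0\le m<q).$$
Also $w_{qd}=f_0(w_d)=f_0(w_0)=w_0$. Hence $A(d)\ge q+1$, and $(q+1)^{e-1}\ge d$ by the binomial theorem.

**(b)** Given $d$, choose $k\ge0$ so that $d\le q<Ld$. Since $d$ is not a period of $w$, some factor $u$ of length $d+1$ has different first and last letters. Each $f_m$ is injective, so $\varrho^k(u)$ has different letters in positions $m$ and $m+qd$, for every $m<q$. These $m$ cover all residues modulo $d$. Hence

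$$\varrho^k(u)\ \text{ is non-constant on every residue class modulo } d. \tag{3}$$

It remains to see that $\varrho^k(u)$ occurs often. Some prefix $\varrho^j(w_0)$ of $w$ contains all two-letter factors of $w$. So by primitivity there is an $N$, independent of $d$, such that every word $\varrho^N(a)$ contains them all. As $|u|\le q+1$, the word $u$ lies in $\varrho^k(z)$ for some two-letter factor $z$. Therefore $\varrho^k(u)$ occurs in each of the blocks $\varrho^{2k+N}(w_n)$. These blocks have length $L^Nq^2$, and their concatenation is $w$.

Now suppose $w_s=w_{s+d}=\dots=w_{s+(M-1)d}$. By (3), the interval $[s,s+Md)$ contains no whole block. Thus $Md<2L^Nq^2<2L^{N+2}d^2$, and we may take $C=2L^{N+2}$. ∎

### Comparison with the earlier proof

| Step | In [1] | Here |
|---|---|---|
| Normalising the $0$-th column | pass to a power | not needed |
| Column groups of powers | equality, cited from [3] | only $f_m\in G$ |
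| Lower bound | digit expansions; asymptotic inequality | iterate (2); exact inequality |
| Finiteness | tilings and pure point spectrum [9, 10] | observation (3) |
| Upper bound | further lemmas; abelian $G$; conditions on $L$ or $d$ | the same observation; all $G$, $L$, $d$ |

The upper bounds in [1, §3.3] compare consecutive terms of a progression inside one block. These terms are the values of *two columns at one letter*. Commutativity is then used to conclude that the columns agree, and the final contradiction comes from the spectral finiteness theorem. We instead compare terms that are $q$ steps apart. These are the values of *one column at two letters*, so injectivity suffices. The paragraph locating $\varrho^k(u)$ is the standard argument for linear recurrence; compare [7].

Part (b) shows that no exponent $\alpha>1$ is possible. By (a), its order of magnitude is attained whenever $G$ has exponent $2$. We have not optimised $C$: for abelian $G$ and prime-power $L$, the constant $L^{N+1}$ of [1] is smaller.

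## 3. Dropping bijectivity

**Theorem B.** *Let $w$ be a fixed point of any substitution $\varrho$ of length $L\ge2$.*

**(a)** *There are $0<\alpha\le1$ and an increasing sequence $d_k$ such that $A(d_k)\ge d_k^\alpha$.*

**(b)** *If $\varrho$ is primitive, then either $w$ contains an infinite monochromatic progression or $A(d)=O(d)$.*

A letter-to-letter map preserves monochromatic progressions. By Cobham's theorem [4], the automatic sequences are exactly the letter-to-letter images of such fixed points. So (a) holds for every automatic sequence.

From now on, "column" means a column of any power of $\varrho$. Choose a column $h$ whose image $I=h(\Sigma)$ is as small as possible. Say $h$ is the $t$-th column of $\varrho^l$, and put $P=L^l$. Identity (2) does not use bijectivity, so
$$w_{Pn+t}=h(w_n)\in I\qquad(n\ge 0).$$

For any column $f$, the composition $fh$ is a column with image $f(I)$. By minimality, **every column is injective on $I$**. In particular, $hf$ permutes $I$.

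Fix $e\ge2$ such that $(hf)^e$ is the identity on $I$ for all columns $f$. For example, $e=\max(2,|I|!)$ works.

Passing to a smallest image is a standard device; compare Dekking's column number [5] and the minimal sets in [1, §5]. The expression $(hf)^eh=h$ does not depend on $f$. That every finite semigroup has such a "constant word" was shown by Pirillo [12].

**Proposition C.** *Keep this notation.*

**(a)** *For $k\ge1$, put $Q=L^{k+l}$ and $D=1+Q+\dots+Q^{e-1}$. Then $w$ has the letter $w_t$ in all the positions*
$$t(Q^e+D)+mPD,\qquad 0\le m<L^k.$$

**(b)** *If $\varrho$ is primitive and $(w_{Pn+t})_{n\ge0}$ is not periodic, then $A(d)=O(d)$.*

*Proof.* (a) Let $q=L^k$, fix $m<q$, and put
$$T(n)=P(qn+m)+t=Qn+Pm+t.$$
By (2), $w_{T(n)}=hf_m(w_n)$. Since $w_t\in I$, the letter in position $T^e(t)=Q^et+(Pm+t)D$ is $(hf_m)^e(w_t)=w_t$.

(b) Given $d$, choose $q=L^k$ and $N$ as in the proof of Theorem A(b). Since $d$ is not a period of $(w_{Pn+t})_n$, the word $w$ has a factor $u$ of length $Pd+1$ whose first and last letters are different elements of $I$. Columns are injective on $I$, so $\varrho^k(u)$ has different letters in positions $m$ and $m+qPd$ for every $m<q$. Thus (3) holds.

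As $|u|\le Pq+1$, the word $u$ lies in $\varrho^{k+l}(z)$ for some two-letter factor $z$. Hence $\varrho^k(u)$ occurs in every block $\varrho^{2k+l+N}(w_n)$. As before, a monochromatic progression of difference $d$ and length $M$ satisfies $Md<2L^{N+l}q^2$. So $M<2L^{N+l+2}d$. ∎

*Proof of Theorem B.* The differences $d_k=PD$ increase with $k$. They satisfy $d_k\le2P^eL^{k(e-1)}$ and $A(d_k)\ge L^k$. After discarding finitely many $k$, this gives (a) for any positive $\alpha<1/(e-1)$.

If $(w_{Pn+t})_n$ has a period $p$, then $t,\,t+Pp,\,t+2Pp,\dots$ is an infinite monochromatic progression. Otherwise Proposition C(b) applies. This gives (b). ∎

## 4. Two applications

### 4.1 Vandermonde sequences

Write spins additively, in $\mathbb Z_L=\mathbb Z/L\mathbb Z$. The Vandermonde substitution $\theta$ of [1, §4.3] has alphabet $\mathbb Z_L\times\mathbb Z_L$ and columns
$$\theta_i(a,s)=(i,\ s+ia),\qquad 0\le i<L.$$
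Any fixed point has the form $v_n=(n\bmod L,\ x_n)$, where the *spin sequence* $x$ satisfies
$$x_{Ln+i}=x_n+in\quad\text{in }\mathbb Z_L. \tag{4}$$
For $L=2$ and $x_0=0$, this is the Rudin–Shapiro sequence.

The next statement contains [1, Theorem 2], with the same exponent and constant. For $L=2$ the linear upper bound was proved by Sobolewski [13].

**Corollary D.** *For $r\ge2$ and $D=(L^{rL}-1)/(L^r-1)$,*
$$A_x(D)\ \ge\ L^{r-1}+1\ >\ D^{1/(L-1)}/L .$$
*Moreover, $A_x(d)$ is finite for every $d$, and $A_x(d)=O(d)$.*

*Proof.* Every column commutes with $(a,s)\mapsto(a,s+1)$, so its image has at least $L$ elements. We may therefore take $h=\theta_0$, with $I=\{0\}\times\mathbb Z_L$, $P=L$ and $t=0$. For the same reason, each $hf$ acts on $I$ as a translation, so we may take $e=L$.

Proposition C(a) with $k=r-1$, together with (4), gives
$$x_{mD}=x_{LmD}=x_0\qquad(0\le m<L^{r-1}).$$
Also $x_{L^{r-1}D}=x_D=x_0$. Since $D\le(L^r+1)^{L-1}$, the lower bound follows.

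For the upper bound we check the hypotheses of Proposition C(b). The substitution is primitive because
$$\theta_i\theta_0\theta_j\theta_1\theta_0(a,s)=(i,\ s+j).$$
Suppose $x$ had a least period $p$. By (4),
$$x_0=x_1=x_{Lp+1}=x_p+p=x_0+p,$$
so $L$ divides $p$. Then $x_{n+p/L}=x_{Ln+p}=x_{Ln}=x_n$ for all $n$, contradicting the minimality of $p$. So the sequence $v_{Ln}=(0,x_n)$ is not periodic, and $A_v(d)\le Cd$ for some $C$ and all $d$.

Finally, taking every $L$-th term of a monochromatic progression in $x$ gives a monochromatic progression in $v$. Hence $A_x(d)\le L\,A_v(Ld)\le CL^2d$. ∎

### 4.2 The six-letter example

The last section of [1] considers the substitution
$$\mathtt a\mapsto\mathtt{ad},\quad \mathtt b\mapsto\mathtt{bc},\quad \mathtt c\mapsto\mathtt{ea},\quad \mathtt d\mapsto\mathtt{ab},\quad \mathtt e\mapsto\mathtt{bf},\quad \mathtt f\mapsto\mathtt{ba}.$$
It reports numerical evidence that $A(d)$ grows polynomially along $d=2^n+2$. We confirm this.

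**Corollary E.** *The fixed point starting with $\mathtt a$ satisfies $A(2^n+2)\ge2^{n-3}$ for all $n\ge4$.*

*Proof.* Let $\varrho_0,\varrho_1$ be the two columns of the substitution. Each of them maps each of the pairs
$$\{\mathtt a,\mathtt b\},\quad\{\mathtt c,\mathtt d\},\quad\{\mathtt a,\mathtt e\},\quad\{\mathtt d,\mathtt f\}$$
onto one of these pairs. So no column of any power is constant. We may therefore take $h=\varrho_0^2$, with $I=\{\mathtt a,\mathtt b\}$, $P=4$, $t=0$ and $e=2$.

Proposition C(a) with $k=n-3$ gives $w_{4mD}=\mathtt a$ for $0\le m<2^{n-3}$, where $D=2^{n-1}+1$. The letter $w_{2mD}$ lies in $\varrho_0(\Sigma)=\{\mathtt a,\mathtt b,\mathtt e\}$, and $\varrho_0$ sends it to $w_{4mD}=\mathtt a$. Hence $w_{2mD}=\mathtt a$. Since $2D=2^n+2$, the claim follows. ∎
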